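\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{\textbf{Roots and irreducibility of the special polynomials associated with a fourth order analogue of the Painlev\'e equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational solutions of the self-similar reduction of the Fordy--Gibbons equation are described by two sequences of polynomials $U_m$, $V_m$, $m\in\Z$. It is proved that, apart from a power of the variable, $V_m$ is irreducible over $\Q$ for almost all $m$. The same is proved for $U_m$ in four of the five residue classes of $m$ modulo $5$. In the fifth class there are almost always at most two factors. For every $m$ the nonzero roots are shown to be irrational and simple; simplicity was stated earlier with an incomplete proof. The exact numbers of positive and negative roots of $U_m$ are found.
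\end{abstract}

\section{Introduction}

The poles of the rational solutions of the second Painlev\'e equation are the roots of the Yablonskii--Vorob'ev polynomials. Much is known about these roots. They are simple \cite{FOU}. P.~Roffelsen showed that the nonzero roots are irrational \cite{R1} and counted the real ones \cite{R2}. M.~Kaneko and H.~Ochiai studied the polynomials modulo primes \cite{KO}, and Y.~Kametaka conjectured that they are irreducible up to a trivial factor \cite{Kam}. For higher order equations even simplicity is delicate, because the equations admit poles that correspond to multiple roots. The polynomials of the second Painlev\'e hierarchy were introduced in \cite{CM}, and recent results on their simplicity can be found in \cite{WZ}.

The aim of this work is to study the same questions for the equation
\begin{equation}\label{eq}
w''''+5w'w''-5w^2w''-5ww'^2+w^5-zw-\beta=0,
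\end{equation}
which arises as a reduction of the Fordy--Gibbons equation \cite{Hone}. N.~A.~Kudryashov and M.~V.~Demina \cite{KD} classified its rational solutions, expressed them through polynomials $Q_n$, $R_n$, and found the degrees of these polynomials and formulas for their coefficients. Recurrence relations were obtained in \cite{K07,DK}. Two of them had appeared in I.~Loutsenko's work on equilibria of charges \cite{Lou}.

The closest earlier result is Theorem 3 of \cite{DK}, which states that the nonzero roots are simple. Its proof rests on a local expansion that does not in fact exclude a multiple root (see Remark 1 in Section 3). We give a complete proof, which is $3$-adic, and go on to obtain irrationality, the number of real roots in one of the two sequences, and irreducibility for almost all indices. The last of these, Theorem \ref{T:irr}, is the main result. We know of no earlier irreducibility result for these polynomials.

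Several ideas come from elsewhere. The use of valuations to prove irrationality follows \cite{R1}, and the count of real roots by interlacing follows \cite{R2}. Lemma \ref{L:cong} is an analogue of a congruence in \cite{KO}. Newton polygons at several primes are a classical tool for irreducibility, see \cite{Col}; they were applied to Wronskians of Hermite polynomials in \cite{GG}.

\section{Recurrence relations for the special polynomials}

We need the following facts from \cite{KD}. Equation \eqref{eq} has a rational solution $w(z;\beta)$ if and only if $\beta\in\Z$ and $\beta\not\equiv1\pmod3$, and this solution is unique. Near a pole
\[
w=\frac{e}{z-z_0}+O(z-z_0),\qquad e\in\{1,-2,-3,4\},
\]
and near infinity
\begin{equation}\label{inf}
w=-\frac\beta z+\sum_{l\ge1}c_l(\beta)z^{-5l-1}.
\end{equation}
Solving \eqref{eq} for the term $zw$ shows recursively that $c_l\in\Z[\beta]$. Put
\[
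y=w'+w^2,\quad v=w'-\tfrac12w^2,\quad A=z-v''-4v^2,\quad B=z+2y''-y^2 .
\]
The function $y$ satisfies the reduced Sawada--Kotera equation
\begin{equation}\label{SK}
y^{(5)}-5yy'''-5y'y''+5y^2y'=2y+zy'.
\end{equation}
The B\"acklund transformations are
\begin{equation}\label{BT}
w(z;2-\beta)=w+\frac{2\beta-2}{A},\qquad w(z;-1-\beta)=w+\frac{2\beta+1}{B}.
\end{equation}

Let us rederive the relations of \cite{K07,DK} in the indexing used below. Equation \eqref{eq} is equivalent to each of the equations $A'+wA=1-\beta$ and $B'-2wB=2\beta+1$. Hence the first transformation in \eqref{BT} preserves $v$, the second preserves $y$, and
\begin{equation}\label{AB}
\frac{A'}A=-\frac{w+w(z;2-\beta)}2,\qquad \frac{B'}B=w+w(z;-1-\beta).
\end{equation}
Define monic polynomials $V$, $U$ whose roots are poles of $w$. At a pole with residue $e$ their orders are $(e^2-e)/6$ and $(e^2+2e)/3$. For $e=1,-2,-3,4$ these pairs are
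\begin{equation}\label{pairs}
(0,1),\quad(1,0),\quad(2,1),\quad(2,8).
\end{equation}
Comparing principal parts we get
\begin{equation}\label{tau}
w=\Bigl(\ln\frac U{V^2}\Bigr)',\qquad y=-6(\ln V)'',\qquad v=\tfrac32(\ln U)''.
\end{equation}
Denote by $V_m$, $U_m$ the polynomials for $\beta=-3m$, $m\in\Z$. Then the polynomials for $\beta=3m-1$ are $V_m$, $U_{m-1}$. Thus we have a chain
\[
\dots,\ U_{m-1},\ V_m,\ U_m,\ V_{m+1},\ \dots
\]
in which every adjacent pair gives a rational solution. By \eqref{inf} and \eqref{tau},
\[
\deg V_m=\frac{m(3m-1)}2,\qquad \deg U_m=m(3m+2).
\]
The polynomials of \cite{KD} are
\[
Q_{2n-1}=U_{-n},\quad Q_{2n}=V_{-n}^2,\quad R_{2n-1}=V_n^2,\quad R_{2n}=U_n .
\]
For example, $U_0=V_0=1$, $U_{-1}=V_1=z$, $V_{-1}=z^2$, $U_1=z^5+36$, $V_2=z^5-144$.

Since $A\sim z$ and $B\sim z$ at infinity, \eqref{AB} gives
\begin{equation}\label{prod}
V_mV_{m+1}=U_mA,\qquad U_{m-1}U_m=V_m^4B,
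\end{equation}
where $A$ and $B$ are taken at $\beta=-3m$. Then \eqref{BT} gives
\begin{gather}
V_{m+1}'V_m-V_{m+1}V_m'=(3m+1)U_m,\label{W1}\\
U_m'U_{m-1}-U_mU_{m-1}'=(6m-1)V_m^4.\label{W2}
\end{gather}
By \eqref{tau} and \eqref{prod}, each polynomial is obtained from the two preceding ones, in either direction, by an exact division by a monic polynomial. Hence all coefficients lie in $\Z[1/2]$.

Let $P$ be a member of the chain and $r=r(P)$ its order at the origin. We write
\[
P=z^rP^*,\qquad c(P)=P^*(0).
\]
By \eqref{inf}, $P^*$ is a polynomial in $z^5$, so $r\equiv\deg P\pmod 5$. Together with \eqref{pairs} this determines $r$, see Table \ref{tab}.

\begin{table}[h]\centering
\caption{Orders at the origin.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$m \bmod 5$&0&1&2&3&4\\\hline
$r(V_m)$&0&1&0&2&2\\\hline
$r(U_m)$&0&0&1&8&1\\\hline
\end{tabular}
\end{table}

Throughout, $\nu_p$ is any extension of the $p$-adic valuation to the algebraic numbers, with $\nu_p(p)=1$.

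\section{Roots of the special polynomials}

Put $z=9^{1/5}x$, and let $\hat U_m(x)$, $\hat V_m(x)$ be the resulting monic polynomials. Their coefficients are rational. Relations \eqref{W1} and \eqref{W2} keep their form. Write $u=\hat U_m'/\hat U_m$, $g=\hat V_m'/\hat V_m$ and $\Delta=\frac1{3!}\frac{d^3}{dx^3}$. Then \eqref{prod} becomes
\begin{gather}
\hat V_m\hat V_{m+1}=\hat U_m\,(x-\Delta u-u'^2),\label{P1}\\
\hat U_{m-1}\hat U_m=\hat V_m^4\,(x-8\Delta g-4g'^2).\label{P2}
\end{gather}
Let $f$ be $\hat U_m/\hat V_m^2$ or $\hat U_{m-1}/\hat V_m^2$. By \eqref{tau} we have $f''=-6g'f$, and so
\begin{equation}\label{third}
\Delta f+(g'f)'=0 .
\end{equation}

The function $\Delta f$ is the coefficient of $\epsilon^3$ in $f(x+\epsilon)$. So $\Delta$ introduces no numerical denominators when applied to a fraction with monic denominator, and it makes sense in characteristic $3$. By induction from \eqref{P1} and \eqref{P2}, all $\hat U_m$ and $\hat V_m$ have $3$-integral coefficients. All the relations above can therefore be reduced modulo $3$.

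\begin{lemma}\label{L:mod3}
Let $\hat V$, $\hat U$ be adjacent in the chain. At any $\xi\in\overline{\mathbb F}_3$ the orders of their reductions modulo $3$ form the pair $(0,0)$ or one of the pairs \eqref{pairs}.
\end{lemma}

\begin{proof}
We use induction along the chain in both directions, starting from $V_0=U_0=1$. The constants in \eqref{W1} and \eqref{W2} are nonzero modulo $3$. The Wronskian of two polynomials of orders $i$, $j$ has order at least $i+j-1$, with equality when $i\not\equiv j\pmod3$. Let $(a,k)$ be the given pair of orders and put $s=x-\xi$.

Let $b$ be the order of the other neighbour of $\hat U$. By \eqref{W1}, $a+b\le k+1$.
\begin{itemize}
\item For $(0,0)$ this gives $b\le1$. For $(1,0)$ and $(2,1)$ it gives $b=0$.
\item For $(0,1)$ it gives $b\le2$. The value $b=1$ would make the Wronskian of order $0$, so $b\in\{0,2\}$.
\item For $(2,8)$ the bracket in \eqref{P1} is $(k-k^2)s^{-4}+O(s^{-2})$, and $k-k^2=-56$ is nonzero modulo $3$. So $a+b=4$ and $b=2$.
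\end{itemize}

Let $l$ be the order of the other neighbour of $\hat V$. By \eqref{W2}, $k+l\le4a+1$. The bracket in \eqref{P2} is $(8a-4a^2)s^{-4}+O(s^{-2})$.
\begin{itemize}
\item For $a=0$ we get $k+l\le1$. For $(1,0)$, relation \eqref{P2} gives $l=0$.
\item For $(2,8)$ we get $l\le1$. The value $l=0$ would make the Wronskian of order $7$, so $l=1$.
\item For $(2,1)$ we get $l\le8$, and \eqref{P2} gives $l\ge5$. If $l=5$ or $6$, the Wronskian has order $l\ne8$. If $l=7$, then $f=Cs^3+\dots$ with $C\neq0$ and $g'=-2s^{-2}+O(1)$. The left side of \eqref{third} then equals $-C$ at $\xi$, which is impossible. So $l=8$.
\end{itemize}
In every case the new pair is on the list.
\end{proof}

\begin{theorem}\label{T:simple}
Let $m\in\Z$. Every nonzero root $z_0$ of $U_m$ or $V_m$ is simple and satisfies $\nu_3(z_0)=2/5$. In particular $z_0$ is irrational, of degree divisible by $5$. Two members of the chain at distance one or two have no common nonzero root.
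\end{theorem}

\begin{proof}
The order at $0$ of the reduction of $\hat P$ is congruent to $\deg P$ modulo $5$. By Lemma \ref{L:mod3} it equals $r(P)$. Hence the lowest coefficient of $\hat P$ is a $3$-adic unit, and so are all its nonzero roots. This gives $\nu_3(z_0)=2/5$.

Suppose that $x_0\ne0$ is a multiple root of $\hat V=\hat V_m$. By \eqref{pairs} and Lemma \ref{L:mod3} it has multiplicity exactly $2$, both before and after reduction. So $x_0$ is a root of $\hat V'$ that remains simple modulo $3$. By Hensel's lemma $\Q_3(x_0)$ is unramified over $\Q_3$. Let $\mathcal O$ be its ring of integers. Then
\[
\hat V(x_0+s)=Cs^2\Phi(s),\quad C\in\mathcal O^\times,\quad \Phi\in1+s\mathcal O[s],\quad \ln \Phi=\sum_{j\ge1}L_js^j .
\]

Substitute \eqref{tau} into \eqref{SK}, integrate once and rescale. The constant of integration vanishes because $g=O(1/x)$ at infinity. We obtain
\begin{equation}\label{gode}
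g^{(5)}+30g'g'''+60g'^3=9(xg'+g).
\end{equation}
Here $g'=-2s^{-2}+\sum_{j\ge2}q_js^{j-2}$ with $q_j=j(j-1)L_j$. The coefficient of $s^{j-6}$ on the left of \eqref{gode} is $(j+1)(j+2)(j-5)(j-12)q_j$ plus products of earlier $q_i$. For $j=2,3,4,9$ we find in turn
\[
q_2=q_3=0,\qquad 240q_4=-18x_0,\qquad -1320q_9-480q_4q_5=9x_0q_5+12q_4 .
\]
Therefore
\begin{equation}\label{L9}
L_2=L_3=0,\qquad L_9=\frac{x_0(1+600L_5)}{3\cdot35200}.
\end{equation}

The coefficients of $s$ and $s^3$ in $\Phi$ are $L_1$ and $L_1^3/6$. Both lie in $\mathcal O$, so $\nu_3(L_1)>0$. Since $\mathcal O$ is unramified, $L_1\in3\mathcal O$. Hence $e^{-L_1s}\in\mathcal O[[s]]$, and
\[
e^{-L_1s}\Phi=1+\Psi,\qquad \Psi\in s^4\mathcal O[[s]].
\]
As $\ln(1+\Psi)\equiv\Psi-\Psi^2/2\pmod{s^{12}}$, both $L_5$ and $L_9$ lie in $\mathcal O$. But $x_0$ is a unit, so \eqref{L9} gives $\nu_3(L_9)=-1$. This is a contradiction.

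Thus only the pairs $(0,1)$ and $(1,0)$ of \eqref{pairs} occur away from the origin. The nonzero roots are therefore simple, and adjacent polynomials share none of them. By \eqref{W1} and \eqref{W2}, a common root of two polynomials at distance two is a root of the polynomial between them. This completes the proof.
\end{proof}

\textit{Remark 1.} In \cite{DK} the Taylor series at a double root is substituted into the second relation \eqref{prod}, and it is concluded that the root is $0$. However, the bracket in \eqref{P2} equals
\[
x_0+\tfrac{40}3q_4+(1+8q_5)s+O(s^2),
\]
and its constant term vanishes for every $x_0$, since $q_4=-3x_0/40$. No condition on $x_0$ arises. A local argument cannot succeed, because poles with residues $-3$ and $4$ are movable.

\textit{Remark 2.} Reduction modulo $3$ alone is not enough either. The polynomial $R_7$ listed in \cite{KD} gives $\hat V_4\equiv x^2(x^5-1)^2(x^{10}+x^5+2)\pmod3$.

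\medskip
Theorem \ref{T:simple} allows us to count the real roots of $U_m$. Below, $[\,\cdot\,]$ is the integer part.

\begin{theorem}\label{T:real}
Let $N_m^+$ and $N_m^-$ be the numbers of positive and negative roots of $U_m$. For $n\ge0$,
\begin{align*}
N_n^+&=\Bigl[\frac n5\Bigr]+\Bigl[\frac{n+1}5\Bigr],& N_n^-&=N_n^++\Bigl[\frac{n+4}5\Bigr],\\
N_{-n}^+&=\Bigl[\frac{n+1}5\Bigr]+\Bigl[\frac{n+2}5\Bigr],& N_{-n}^-&=N_{-n}^++\Bigl[\frac n5\Bigr].
\end{align*}
\end{theorem}

\begin{proof}
For $n\ge1$ let $\rho$ be $U_n/U_{n-1}$ or $U_{-n}/U_{1-n}$. By \eqref{W2}, $\rho$ is strictly increasing between its real poles, and $\rho\to\pm\infty$ as $z\to\pm\infty$. By Theorem \ref{T:simple}, its nonzero zeros and poles are exactly the nonzero roots of the numerator and denominator. They alternate on each half-axis. So in passing from the denominator to the numerator, $N^+$ grows by one if $\rho(+0)<0$, and $N^-$ grows by one if $\rho(-0)>0$. Otherwise they do not change.

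Hence both numbers grow if $\rho$ has a pole at $0$, and neither grows if $\rho(0)=0$. In the remaining case Table \ref{tab} shows that the intermediate polynomial $V$ has a simple root at $0$. Then $B\sim36z^{-4}$, so $\rho(0)>0$ by \eqref{prod}, and only $N^-$ grows.

For $U_n/U_{n-1}$ the pole occurs when $n\equiv0,4$, and the remaining case when $n\equiv1\pmod5$. For $U_{-n}/U_{1-n}$ the corresponding classes are $n\equiv3,4$ and $n\equiv0$. Summation gives the formulas.
\end{proof}

\section{Irreducibility of the special polynomials}

We shall show that the degree of a factor of $P^*$ is close to a multiple of $p$ for many large primes $p$, and then compare these primes. The first step is periodicity in $m$.

\begin{lemma}\label{L:cong}
Let $p\ge7$ be prime and $m\equiv m'\pmod p$. Modulo $p$, the ratios $V_m/V_{m'}$ and $U_m/U_{m'}$ are powers of $z$.
\end{lemma}

\begin{proof}
We work in $\mathbb F_p(z)$. Since $c_l\in\Z[\beta]$ in \eqref{inf}, the functions $y$, $A$, $B$ at $\beta=-3m$ depend only on $m$ modulo $p$. Put $\varphi_m=V_{m+p}/V_m$ and $\psi_m=U_{m+p}/U_m$. By \eqref{prod},
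\[
\varphi_m\varphi_{m+1}=\psi_m,\qquad \psi_{m-1}\psi_m=\varphi_m^4 .
\]
Hence $\varphi_{m-1}\varphi_{m+1}=\varphi_m^2$, so $\varphi_m=\varphi_0\chi^m$ with $\chi=\varphi_1/\varphi_0$. It follows that
\[
V_{jp}=\varphi_0^{\,j}\chi^{pj(j-1)/2},\qquad j\in\Z .
\]
Letting $j$ grow we see that $\chi$ is a polynomial. Its degree is $3p$.

The periodicity of $y$ gives $(\varphi_m'/\varphi_m)'=0$. So all zeros and poles of $\varphi_m$ have orders divisible by $p$, and $\chi$ has at most three distinct roots. Its set of roots is invariant under multiplication by fifth roots of unity. Therefore $\chi=z^{3p}$. The cases $j=\pm1$ now show that $\varphi_0$ is a power of $z$, and so are all $\varphi_m$ and $\psi_m$.
\end{proof}

Let $\mathcal H$ be the ring of series $\sum b_nz^n/n!$ with $b_n\in\Z[1/210]$. It is closed under differentiation and under $\int=\int_0^z$. It is also closed under inversion of series with constant term $1$ and exponentiation of series with constant term $0$.

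\begin{lemma}\label{L:hur}
For every member $P$ of the chain, $P/c(P)\in\mathcal H$.
\end{lemma}

\begin{proof}
Let $(V,U)$ be $(V_m,U_m)$ with $m\equiv0$, or $(V_m,U_{m-1})$ with $m\equiv2\pmod5$. Both polynomials are nonzero at the origin and are polynomials in $z^5$. Normalize them so that $U(0)=V(0)=1$. The corresponding solution satisfies $w=O(z^4)$. By \eqref{eq} all its derivatives at $0$ are integers, so $w\in\mathcal H$. Now \eqref{tau} gives $U,V\in\mathcal H$.

Put $f=U/V^2$, $I=\int f^{-2}$ and $J=\int fI$. We integrate \eqref{W1} and \eqref{W2}; the constants of integration vanish by Table \ref{tab}. The other neighbour of $U$ is proportional to $V\int f$. The three polynomials that follow $V$ in the opposite direction are proportional to
\[
UI,\qquad VJ,\qquad UI\int\frac{J^4I'}{I^2}=U\Bigl(4I\int J^3f-J^4\Bigr).
\]
The last equality is an integration by parts. These four series lie in $\mathcal H$. Their lowest coefficients $1$, $1$, $1/2$, $1/112$ are units of $\Z[1/210]$. Every member of the chain arises in this way.
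\end{proof}

\begin{lemma}\label{L:small}
Let $P_m$ denote either $U_m$ or $V_m$. Let $\ell\ge11$ be prime and $m\equiv m'\pmod\ell$. If a monic $F\in\Q[z]$ divides $P_m^*$, then $\deg F\ge\ell-8$ or $\deg F\le\deg P_{m'}$.
\end{lemma}

\begin{proof}
If all roots of $F$ are $\ell$-adic units, then $\deg F\le\deg P_{m'}$ by Lemma \ref{L:cong}. Otherwise $\nu_\ell(F(0))\ge1$.

Let $z_0$ be a root of $F$. In the equation $P_m(z_0)=0$, some term of degree $n>r$ has valuation no greater than that of the term of degree $r$. By Lemma \ref{L:hur}, $\nu_\ell(z_0)\le\nu_\ell(n!)/(n-r)$. This bound is $0$ for $n<\ell$. For $n\ge\ell$ it is at most $1/(\ell-8)$, because $\nu_\ell(n!)\le(n-1)/(\ell-1)$ and $r\le8$. Summing over the roots we get $1\le\deg F/(\ell-8)$.
\end{proof}

Next we compute the valuations of the lowest coefficients. Let $p\ge11$ be prime, and put
\[
\sigma_m=\nu_p(c(V_m)),\qquad \kappa_m=\nu_p(c(U_m)).
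\]
Let $\nu^*(n)=\nu_p(n)$ if $5\nmid n$, and $\nu^*(n)=0$ otherwise. Compare the lowest terms in \eqref{W1} when $m\not\equiv3$, and in \eqref{W2} when $m\not\equiv1\pmod5$. In these cases the two orders in the Wronskian differ by $1$, $2$ or $7$. In the two excluded cases use \eqref{prod}, where $A\sim-504z^{-4}$ and $B\sim36z^{-4}$ respectively. We obtain
\begin{equation}\label{val}
\sigma_m+\sigma_{m+1}-\kappa_m=\nu^*(3m+1),\qquad \kappa_{m-1}+\kappa_m-4\sigma_m=\nu^*(6m-1).
\end{equation}
So the second difference of $\sigma_m$ is $\omega_m=\nu^*(3m-2)+\nu^*(6m-1)+\nu^*(3m+1)$. Since $\sigma_0=\sigma_{\pm1}=0$, we have
\begin{equation}\label{sig}
\sigma_{\pm n}=\sum_{0<j<n}(n-j)\,\omega_{\pm j},\qquad n\ge0 .
\end{equation}

To treat both sequences together, put
\[
(\Gamma,b)=\bigl(|3m-\tfrac12|,\,6\bigr)\ \text{ for }P=V_m,\qquad
(\Gamma,b)=\bigl(|3m+1|,\,3\bigr)\ \text{ for }P=U_m .
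\]
The degree $N$ of $P$ is then $(\Gamma^2-\frac14)/6$ or $(\Gamma^2-1)/3$. For a nonzero root $z_0$ we call $1-p\,\nu_p(z_0)$ its \emph{excess} at $p$.

\begin{lemma}\label{L:key}
Let $p\ge11$ be prime, $p\equiv2\Gamma\pmod3$ and $\Gamma<p\le2\Gamma-3$. The negative excesses of the roots of $P^*$ have sum at least $-r$. The positive excesses have sum at most
\[
E_p=N-\frac{p(2\Gamma-p)}b<\frac{(p-\Gamma)^2}b .
\]
Consequently every monic factor $F\in\Q[z]$ of $P^*$ satisfies
\begin{equation}\label{key}
-r\le\deg F-p\,\nu_p(F(0))\le E_p .
\end{equation}
\end{lemma}

\begin{proof}
First we show that $\nu_p(c(P))\ge(2\Gamma-p)/b$. For $P=V_{\pm n}$ we have $2\Gamma=6n\mp1$ and $p=6j\mp1$ with $0<j<n$. The term with this $j$ in \eqref{sig} is at least $n-j=(2\Gamma-p)/6$. For $P=U_m$, the two neighbours have $2\Gamma-3$ and $2\Gamma+3$ in place of $2\Gamma$. The bound just proved applies to both; it is trivial for the first one if $p=2\Gamma-3$. Also $p\nmid3m+1$. So \eqref{val} gives $\kappa_m\ge(2\Gamma-p)/3$.

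Hence the sum of all excesses is $N-r-p\,\nu_p(c(P))\le E_p-r$.

Suppose that exactly $n-r$ roots have negative excess, that is, valuation greater than $1/p$. Let $S$ be the sum of their valuations. By Vieta's formulas for the reciprocal roots, the coefficient of $z^n$ in $P/c(P)$ has valuation exactly $-S$. Since $n\le N<p^2$, Lemma \ref{L:hur} gives $S\le\nu_p(n!)\le n/p$. So the negative excesses have sum $n-r-pS\ge-r$. The bound on the positive excesses follows. Finally, the middle term of \eqref{key} is the sum of the excesses of the roots of $F$.
\end{proof}

We use two known results on primes.
\begin{itemize}
\item Fix $q$ and put $h=X^{1/5}$. For all $x\in[X,3X]$ outside a set of measure $o(X)$, every reduced residue class modulo $q$ contains $(1+o(1))h/(\phi(q)\ln X)$ primes in $(x,x+h]$. Here $\phi$ is Euler's function. This holds for every exponent greater than $1/6$ and goes back to Huxley's density estimate \cite{Hux}; see \cite{Kou} for progressions.
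\item For $h>q$, a reduced class modulo $q$ contains at most $2h/(\phi(q)\ln(h/q))$ primes in $(x,x+h]$. This is the Brun--Titchmarsh inequality \cite{MV}.
\end{itemize}

\begin{theorem}\label{T:irr}
For all integers $m$ outside a set of natural density zero the following statements hold.
\begin{enumerate}
\item $V_m^*$ is irreducible over $\Q$.
\item If $m\not\equiv3\pmod5$, then $U_m^*$ is irreducible over $\Q$.
\item If $m\equiv3\pmod 5$, then $U_m^*$ has at most two irreducible factors.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix one of the two sequences $P_m$, the sign of $m$, and an integer $H\geq1$. Let $X$ be large and $h=X^{1/5}$. We consider the indices $m$ with $X\le\Gamma<2X$.

\emph{Step 1. Choice of the indices.} Call $m$ good if the following conditions hold.
\begin{itemize}
\item[(a)] For every $q$ with $\phi(q)\le33$, each reduced class modulo $q$ contains at least $2h/(3\phi(q)\ln X)$ primes in $(\Gamma,\Gamma+h]$.
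\item[(b)] There is a prime $p_*\equiv2\Gamma\pmod3$ with $X^{0.41}<p_*-\Gamma\le X^{0.41}+h$.
\item[(c)] There are a prime $\ell>X^{0.41}$ and an integer $0\le m'<H$ with $m\equiv m'\pmod\ell$.
\item[(d)] $m$ has a prime factor $\ell'>3H^2+8$.
\end{itemize}
A shift of an interval by at most $1$ changes the number of primes in it by at most $2$. So by the first result quoted above, (a) and (b) fail for $o(X)$ indices. The same is clearly true of (d).

For (c), let $Z(m)$ be the number of primes $\ell\in(X^{0.41},X^{0.49}]$ with $m\bmod\ell\in\{0,\dots,H-1\}$. By Mertens' theorem the mean of $Z$ tends to $\mu=H\ln(49/41)$. There are at most $X^{0.98}$ pairs of such primes, so the Chinese remainder theorem shows that the variance is at most $\mu+o(1)$. By Chebyshev's inequality, $Z(m)=0$ for a proportion at most $1/\mu+o(1)$ of the indices.

Since $H$ is arbitrary, it is enough to prove the three statements for good $m$ and large $X$.

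Let $\mathcal P$ be the set of primes $p\equiv2\Gamma\pmod3$ in $(\Gamma,\Gamma+h]$, and let $p_0$ be the least of them. Write $p=p_0+6n_p$ for $p\in\mathcal P$, and let $G$ be the greatest common divisor of the $n_p$. We claim that $G=1$. The set $\mathcal P$ lies in one class modulo $6G$, and by (a) it has at least $h/(3\ln X)$ elements. So $G=O(\ln X)$, and the Brun--Titchmarsh inequality gives $\phi(6G)\le33$. If $G>1$, at least two reduced classes modulo $6G$ are congruent to $2\Gamma$ modulo $3$. Both meet $\mathcal P$ by (a), which is a contradiction.

\emph{Step 2. Possible degrees of a factor.} Let $F$ be a monic irreducible factor of $P_m^*$, of degree $D$. For $p\in\mathcal P\cup\{p_*\}$ put
\[
a_p=\nu_p(F(0)),\qquad e_p=D-pa_p .
\]
These are integers, $a_p\ge0$, and Lemma \ref{L:key} gives $-8\le e_p\le(p-\Gamma)^2$. With $t=6D/\Gamma^2$ we get, for $p\in\mathcal P$,
\[
a_{p_0}-a_p=\frac{D(p-p_0)}{pp_0}+O\Bigl(\frac{h^2}X\Bigr)=t\,n_p+O\Bigl(\frac{h^2}X\Bigr).
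\]
For $p,p'\in\mathcal P$ the integer $n_{p'}(a_{p_0}-a_p)-n_p(a_{p_0}-a_{p'})$ is therefore $O(h^3/X)$, so it is zero. Since $G=1$, there is an integer $k$ with
\begin{equation}\label{k}
a_p=a_{p_0}-kn_p\quad(p\in\mathcal P),\qquad D=\bigl(k+o(1)\bigr)\frac{\Gamma^2}6 .
\end{equation}

\emph{Step 3. There are no small factors.} Suppose that $k=0$. Then $a_p=a$ for all $p\in\mathcal P$, and $a(p-p_0)=e_{p_0}-e_p$ gives $a=O(h^2)$. Next,
\[
(a-a_{p_*})\,p_*=a(p_*-p_0)+e_{p_*}-e_{p_0}=O(X^{0.82}),
\]
so $a_{p_*}=a$. Now
\[
a(p_*-p_0)=e_{p_0}-e_{p_*}\le h^2+8<p_*-p_0,
\]
so $a=0$. Hence $D=e_{p_0}\le X^{0.4}<\ell-8$. By (c) and Lemma \ref{L:small}, $D\le\deg P_{m'}<3H^2$. Applying the same lemma to the prime $\ell'$ in (d) we get $D\le\deg P_0=0$, which is absurd.

Thus $k\ge1$ for every irreducible factor. Since $\deg V_m\sim\Gamma^2/6$ and $\deg U_m\sim\Gamma^2/3$, the polynomial $V_m^*$ is irreducible and $U_m^*$ has at most two irreducible factors. This proves statements 1 and 3.

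\emph{Step 4. Exclusion of two factors.} Let $m\not\equiv3\pmod5$, so that $r=r(U_m)\le1$. Suppose that $U_m^*$ has two irreducible factors. Both have $k=1$.

Write $U_m^*(z)=T(z^5)$. If $T$ were irreducible, then by Capelli's theorem a root of $T$ would be a fifth power in the field it generates. Then $U_m^*$ would have a factor of degree $\deg T\sim\Gamma^2/15$, contrary to \eqref{k}. So $T$ is reducible, and both factors are polynomials in $z^5$. Let $F$ be one of them. Then $5\mid D$, and \eqref{k} with $k=1$ gives
\begin{equation}\label{mod5}
e_p\equiv p(p+\alpha)\pmod5,\qquad p\in\mathcal P,
\end{equation}
where $\alpha=-a_{p_0}-p_0$ does not depend on $p$.

We now restrict $e_p$ in another way. For $p\in\mathcal P$ define the integer $\tilde m$ by
\[
3\tilde m+1=(p-\Gamma)\operatorname{sgn}(3m+1).
\]
Then $\deg U_{\tilde m}=E_p<p$. By \eqref{val} and \eqref{sig}, $c(U_{\tilde m})$ is a $p$-adic unit, since all integers that occur there are smaller than $p$ in absolute value.

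The identity $v(z;\beta)=v(z;2-\beta)$ holds for infinitely many $\beta$. So it holds identically in $\beta$ for the expansions at infinity. As $-3m\equiv2+3\tilde m\pmod p$, we get $(\ln U_m)''\equiv(\ln U_{\tilde m})''\pmod p$. At every point of $\overline{\mathbb F}_p$ the orders of the two reductions are therefore congruent modulo $p$. The order of $U_{\tilde m}$ is less than $p$, so it does not exceed that of $U_m$. Hence at least $E_p-\tilde r$ roots of $U_m$ are $p$-adic units, where $\tilde r=r(U_{\tilde m})$.

A unit root has excess $1$. By Lemma \ref{L:key}, the positive excesses of the other roots have sum at most $\tilde r$. The number of unit roots of $F$ is divisible by $5$. Consequently
\[
e_p\ \text{ is congruent modulo $5$ to an integer in }[-r,\tilde r].
\]
By Table \ref{tab}, $\tilde r=0$ if $p-\Gamma\equiv\pm1$, and $\tilde r=1$ if $p-\Gamma\equiv\pm2\pmod5$. By (a), $\mathcal P$ meets every nonzero class modulo $5$. All congruences below are modulo $5$.

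If $r=0$, then $\Gamma^2\equiv1$. For $p\equiv2\Gamma$ we have $\tilde r=0$, so \eqref{mod5} gives $\alpha\equiv-2\Gamma$. For $p\equiv3\Gamma$ we have $\tilde r=1$, while \eqref{mod5} gives $e_p\equiv3$. This is impossible.

If $r=1$, then $\Gamma^2\equiv-1$. Both $p\equiv3\Gamma$ and $p\equiv4\Gamma$ give $\tilde r=0$, so that $e_p\equiv0$ or $-1$. By \eqref{mod5} the first class requires $\alpha\equiv2\Gamma$ or $4\Gamma$, and the second requires $\alpha\equiv0$ or $\Gamma$. This is impossible too, and statement 2 is proved.
\end{proof}

\section{Poles of the rational solutions}

Let us restate the results for equation \eqref{eq}. Let $\beta\in\Z$ with $\beta\not\equiv1\pmod3$. Let $e$ be the element of $\{0,1,-2,-3,4\}$ with $e\equiv-\beta\pmod5$. By \eqref{tau}, Table \ref{tab} and Theorem \ref{T:simple},
\[
w(z;\beta)=\frac ez+\sum_{i=1}^{l_1}\frac1{z-\xi_i}-\sum_{j=1}^{l_2}\frac2{z-\eta_j},
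\]
where
\[
l_1=\frac{\beta^2-2\beta-e^2-2e}3,\qquad l_2=\frac{\beta^2+\beta-e^2+e}6 .
\]
The points $\xi_i$, $\eta_j$ are distinct and irrational. Theorem \ref{T:real} gives the numbers of positive and negative points $\xi_i$.

By Theorem \ref{T:irr}, for almost all $\beta$ the points $\eta_j$ are all conjugate over $\Q$. For almost all $\beta\not\equiv1\pmod5$ the same is true of the points $\xi_i$. For such $\beta$ the nonzero poles form exactly two Galois orbits, one for each residue.

\section{Conclusion}

We have studied the roots of the special polynomials associated with equation \eqref{eq}. For every index we have proved that the nonzero roots are simple and irrational, and we have counted the real roots of $U_m$. For almost all indices we have proved irreducibility in nine of the ten classes of Table \ref{tab}. In the tenth class, which consists of $U_m$ with $m\equiv3\pmod5$, our argument leaves open a splitting into two factors of nearly equal degree. We have not proved irreducibility for every index, and we have not determined the number of real roots of $V_m$.

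\end{document}
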